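\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Monotonicity and the antipodal map]{Monotonicity of traceless $SU(2)$-representation spaces:\\ The antipodal map and the first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacobsson and Rubinsztein proved that the extended moduli space of traceless $SU(2)$-representations of a sphere with $2n$ punctures is monotone, with $[\omega]=\frac{\pi^2}{2}c_1$. We give a short elementary proof. The difference of the two sides extends to the ambient product of $2$-spheres. The antipodal map fixes the difference and changes the sign of the extension, so the difference is zero. We also recover their braid action by symplectomorphisms, their Lagrangian submanifolds and their Chern numbers.
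\end{abstract}

\maketitle

\section{Introduction}

Write $S\cong S^2$ for the set of elements of $SU(2)$ with trace zero. For $n\ge1$ let $P=S^{2n}$ be the product of $2n$ copies of $S$, and put
\[
r(g_1,\dots,g_{2n})=g_1\cdots g_{2n},\qquad K=r^{-1}(1),\qquad \HH=P\setminus r^{-1}(-1).
\]
The number of factors is even, so the antipodal map
\[
\iota(g_1,\dots,g_{2n})=(-g_1,\dots,-g_{2n})
\]
preserves $r$, and therefore $\HH$. Our argument rests on the following simple fact.

\subsection{Observation}\label{obs}
\emph{A class $\alpha\in H^2(\HH;\R)$ which is fixed by $\iota$ and extends to $P$ is zero.}

Indeed, the antipodal map of $S$ has degree $-1$, so by the K\"unneth formula $\iota^*=-1$ on $H^2(P;\R)$. Restricting to $\HH$ gives $\alpha=\iota^*\alpha=-\alpha$.

\medskip

Guruprasad, Huebschmann, Jeffrey and Weinstein \cite{GHJW} defined a closed $2$-form $\omega$ on $\HH$ and showed that it is symplectic on a neighbourhood $\MM$ of $K$, the extended moduli space. Jacobsson and Rubinsztein \cite{JR} expressed representation varieties of links as intersections of Lagrangian submanifolds of $\MM$. The central result of their paper, \cite[Theorem 7.4]{JR}, is that $\MM$ is monotone: for the inner product $X\bullet Y=-\frac12\operatorname{tr}(XY)$ on $\mathfrak{su}(2)$,
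\begin{equation}\label{main}
[\omega]=\frac{\pi^2}{2}\,c_1(\MM)\qquad\text{in }H^2(\MM;\R).
\end{equation}
Their proof analyses the singularities of $K$, determines $\pi_2(K)$, finds spheres generating a subgroup of finite index, and computes $c_1$ on each sphere. Three appendices are devoted to these computations.

We prove \eqref{main} on all of $\HH$, and without any information about the topology of $K$. Both $[\omega]$ and $c_1$ are fixed by $\iota$, so it is enough to extend $[\omega]-\frac{\pi^2}2c_1$ to $P$. For this we cover $P$ by $\HH$ and by its copy $P\setminus K$. On the overlap, the two symplectic classes differ by the pull-back of a class on $S$ with integral $2\pi^2$, and the two Chern classes by the pull-back of a class with integral $4$. The quotient of these numbers is the constant in \eqref{main}.

\medskip

In Section \ref{form} we define $\omega$ and prove that it is symplectic on $\HH$. Section \ref{braid}, which is not needed for \eqref{main}, gives brief proofs of the results of \cite{JR} on braids and Lagrangians. In Section \ref{chern} we compare the two structures on the overlap, and in Section \ref{mono} we deduce \eqref{main} (Theorem \ref{T}). In Section \ref{ex} the Chern numbers of \cite{JR} are obtained as a consequence. Apart from textbook facts, the only result we quote is the standard identity \eqref{PW}, which serves to show that $\omega$ is closed.

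\medskip

Several of the ingredients are known. A general approach to monotonicity is due to Meinrenken and Woodward \cite{MW}, who construct canonical bundles of Hamiltonian loop group manifolds from those of their cross-sections. Their theorem is used by Manolescu and Woodward \cite{MaW} for extended moduli spaces without marked points, and by Daemi and Scaduto \cite{DS} for moduli spaces with an odd number of traceless punctures. The work closest to ours is that of Meinrenken \cite{Me}. For any quasi-Hamiltonian $SU(2)$-space he considers the same two open sets and compares their spinor bundles on the overlap \cite[Proposition 6.1]{Me}. Our Proposition \ref{jump} is a cohomological form of that comparison, and the idea behind it belongs to \cite{MW,Me}. Lemmas \ref{kernel} and \ref{split} are special cases of the moment map, minimal degeneracy and cross-section properties in the theory of Alekseev, Malkin and Meinrenken \cite{AMM}. We prove all three statements directly. Invariance under sign changes appears in \cite[Lemma 7.2]{JR}, where it is used to evaluate an integral.

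What we add is the use of Observation \ref{obs}, which we have not met elsewhere. It turns the comparison on the overlap into a complete proof of \eqref{main}, with no need for the homotopy computations of \cite{JR} or the loop groups of \cite{MW}.

\section{The symplectic form}\label{form}

\subsection{The form and its kernel}\label{general}

It costs nothing to begin in greater generality. Let $G$ be a compact Lie group with an invariant inner product $\bullet$ on its Lie algebra $\g$. Let $C_1,\dots,C_m$ be conjugacy classes whose elements have central squares. For $p\in C_j$ the operator $\Ad_p$ is then an orthogonal involution, hence symmetric. The right translate of $T_pC_j$ to $\g$ is the image of $1-\Ad_p$, that is, the $(-1)$-eigenspace of $\Ad_p$.

On $P=C_1\times\dots\times C_m$, with coordinates $g_1,\dots,g_m$, put
\[
h_0=1,\qquad h_j=g_1\cdots g_j,\qquad r=h_m,
\]
and define the $\g$-valued $1$-forms
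\[
\eta_j=dh_j\,h_j^{-1},\qquad \xi_j=\eta_j-\eta_{j-1}=\Ad_{h_{j-1}}(dg_j\,g_j^{-1}).
\]
Let $E_j^\pm$ be the $(\pm1)$-eigenspaces of the orthogonal involution
\[
R_j=\Ad_{h_{j-1}}\Ad_{g_j}\Ad_{h_{j-1}}^{-1}=\Ad_{h_j}\Ad_{h_{j-1}}^{-1}.
\]
At each point of $P$, the map $v\mapsto(\xi_1(v),\dots,\xi_m(v))$ is an isomorphism of the tangent space onto $E_1^-\oplus\dots\oplus E_m^-$.

For $\g$-valued $1$-forms write $(\phi\wedge\psi)(v,w)=\phi(v)\bullet\psi(w)-\phi(w)\bullet\psi(v)$, so that $\psi\wedge\phi=-\phi\wedge\psi$. Define
\[
\omega_c=-\frac12\sum_{j=1}^m(h_{j-1}^{-1}dh_{j-1})\wedge(dg_j\,g_j^{-1}).
\]
Applying $\Ad_{h_{j-1}}$ to both factors turns the $j$th term of the sum into $\eta_{j-1}\wedge\xi_j$. Hence
\begin{equation}\label{wc}
\omega_c=-\frac12\sum_{j=1}^m\eta_{j-1}\wedge\eta_j=-\frac12\sum_{i<j}\xi_i\wedge\xi_j .
\end{equation}

Let $\lambda$ be the bi-invariant $3$-form on $G$ with $\lambda(X,Y,Z)=\frac12[X,Y]\bullet Z$ on $\g$. On $G\times G$, with coordinates $p,q$, the Maurer--Cartan equations give the standard identity (see \cite{W,AMM})
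\begin{equation}\label{PW}
(pq)^*\lambda=p^*\lambda+q^*\lambda-\tfrac12\,d\bigl((p^{-1}dp)\wedge(dq\,q^{-1})\bigr).
\end{equation}
We have $g_j^*\lambda=0$, because $[E_j^-,E_j^-]\subset E_j^+$. Summing \eqref{PW} over the pairs $(p,q)=(h_{j-1},g_j)$ therefore gives $d\omega_c=r^*\lambda$.

Let $\mathscr O\subset\g$ be an invariant star-shaped open neighbourhood of $0$ which $\exp$ maps diffeomorphically onto its image. Let $\beta$ be the primitive of $\lambda$ on $\exp\mathscr O$ obtained by integrating along rays in $\mathscr O$. It vanishes at $1$. On $\HH=r^{-1}(\exp\mathscr O)$ we get the closed form
\[
\omega=\omega_c-r^*\beta .
\]
This is the form denoted $\omega_{\mathcal C}$ in \cite{JR}. The definition there has a further term $\frac12(X\bullet\Ad_pY-Y\bullet\Ad_pX)$ for each conjugacy class, but it vanishes because $\Ad_p$ is symmetric.

For $X\in\g$ let $X^\#$ be the vector field on $P$ generating simultaneous conjugation by $\exp(sX)$. Then $\eta_j(X^\#)=X-\Ad_{h_j}X$.

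\begin{lma}\label{kernel}
At every point of $P$ the following hold.

{\rm(i)} $\omega_c(X^\#,w)=-\frac12(X+\Ad_rX)\bullet\eta_m(w)$ for all $X\in\g$ and all tangent vectors $w$.

{\rm(ii)} Every $v\in\ker\omega_c$ equals $X^\#$ for some $X$ with $\Ad_rX=-X$.
\end{lma}

\begin{proof}
Collecting the terms of \eqref{wc} which contain $\xi_j(w)$, we get
\begin{equation}\label{pair}
\omega_c(v,w)=\frac12\sum_{j=1}^m\bigl(\eta_m(v)-\eta_{j-1}(v)-\eta_j(v)\bigr)\bullet\xi_j(w).
\end{equation}

(i) For $v=X^\#$ the bracket equals $-(X+\Ad_rX)+(1+R_j)\Ad_{h_{j-1}}X$. The last summand lies in $E_j^+$, so it is orthogonal to $\xi_j(w)$. Now use $\sum_j\xi_j=\eta_m$.

(ii) Put $a_j=\frac12\eta_m(v)-\eta_j(v)$. The bracket in \eqref{pair} is $a_{j-1}+a_j$, and the vectors $\xi_j(w)\in E_j^-$ are arbitrary. Thus
\[
a_{j-1}+a_j\in E_j^+,\qquad a_{j-1}-a_j=\xi_j(v)\in E_j^-,
\]
which says that $a_j=R_ja_{j-1}$. With $X=a_0$ it follows that $a_j=\Ad_{h_j}X$. Hence $\eta_j(v)=a_0-a_j=\eta_j(X^\#)$ for all $j$, so $v=X^\#$. Finally, $\Ad_rX=a_m=-a_0=-X$.
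\end{proof}

At points of $K=r^{-1}(1)$ we have $\omega=\omega_c$ and $\Ad_r=1$, so $\omega$ is non-degenerate there by (ii). As $P$ is compact, $\omega$ is symplectic on $\MM=r^{-1}(U)$ for some invariant open neighbourhood $U$ of $1$.

\subsection{The case of $SU(2)$}\label{su2}

Now let $G=SU(2)$, $m=2n$ and $C_j=S$. We identify the matrix with first row $(z_1,z_2)$ with the unit quaternion $z_1+z_2\qj$. Then $\g=\R^3$ is the space of pure quaternions, $X\bullet Y=-\frac12\operatorname{tr}(XY)$ is the Euclidean product, $[X,Y]=2X\times Y$, and $S$ is the unit sphere of $\g$. Let $\mu$ be its area form, $\mu_u(X,Y)=u\bullet(X\times Y)$.

Take for $\mathscr O$ the open ball of radius $\pi$. Then $\HH=P\setminus r^{-1}(-1)$, as in the Introduction. On $\HH_0=\HH\setminus K$ we can write
\[
r=e^{tu}=\cos t+u\sin t
\]
with smooth maps $t:\HH_0\to(0,\pi)$ and $u:\HH_0\to S$. The operator $\Ad_r$ is the rotation about $u$ through the angle $2t$.

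Since $\lambda(\qi,\qj,\qk)=1$, the form $\lambda$ is the volume form of the unit $3$-sphere. In polar coordinates it is $\sin^2t\;dt\wedge\mu$. Radial integration gives
\begin{equation}\label{polar}
\omega=\omega_c-\varphi(t)\,u^*\mu\quad\text{on }\HH_0,\qquad
\varphi(t)=\int_0^t\sin^2s\,ds=\frac t2-\frac{\sin2t}4 .
\end{equation}
Over $\HH_0$ put
\[
V=\ker du,\qquad N=\{X^\#\mid X\perp u\}.
\]
The map $u$ is equivariant, so $du(X^\#)=2X\times u$. Hence $du$ maps $N$ isomorphically onto $u^*TS$, and $T\HH_0=V\oplus N$ is a splitting into subbundles.

\begin{lma}\label{split}
The subbundles $V$ and $N$ are $\omega$-orthogonal, $\omega$ is non-degenerate on $V$, and $\omega=-\frac t2\,u^*\mu$ on $N$. In particular, $\omega$ is symplectic on all of $\HH$.
\end{lma}

\begin{proof}
By \eqref{polar}, $\omega$ and $\omega_c$ agree when one argument lies in $V$. For $w\in V$ we have $\eta_m(w)=dt(w)\,u$, while $X\perp u$ implies $X+\Ad_rX\perp u$. So $V$ and $N$ are orthogonal by Lemma \ref{kernel}(i).

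Suppose that $v\in V$ is orthogonal to $V$. It is also orthogonal to $N$, so it lies in $\ker\omega_c$. By Lemma \ref{kernel}(ii), $v=X^\#$ with $\Ad_rX=-X$. As $\Ad_ru=u$, this forces $X\perp u$. Thus $v\in V\cap N=0$.

For $X,Y\perp u$ we have $\Ad_rX=\cos2t\;X+\sin2t\;u\times X$, and Lemma \ref{kernel}(i) gives
\[
\omega_c(X^\#,Y^\#)=-\tfrac12(X+\Ad_rX)\bullet(Y-\Ad_rY)=-\sin2t\;u\bullet(X\times Y).
\]
On the other hand, $(u^*\mu)(X^\#,Y^\#)=4\,u\bullet(X\times Y)$. So $\omega_c=-\frac14\sin2t\;u^*\mu$ on $N$, and \eqref{polar} yields $\omega=-\frac t2\,u^*\mu$ on $N$.

It follows that $\omega$ is non-degenerate on $\HH_0$. The points of $K$ were treated above.
\end{proof}

\section{The braid action and the Lagrangian submanifolds}\label{braid}

Here $G$, the classes $C_j$ and $\MM=r^{-1}(U)$ are as in Subsection \ref{general}. In the case of Subsection \ref{su2} one may take $\MM=\HH$.

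If all the $C_j$ are equal, the braid group $\mathcal B_m$ acts on $P$. The generator $\sigma_k$ replaces the pair $(p,q)=(g_k,g_{k+1})$ by $(pqp^{-1},p)$ and leaves the other coordinates alone.

\begin{prop}[{\cite[Theorem 4.1]{JR}}]
The group $\mathcal B_m$ acts on $\MM$ by symplectomorphisms.
\end{prop}

\begin{proof}
The map $\sigma_k$ fixes $h_j$ for $j\ne k$. It therefore preserves $r$, $\MM$ and $r^*\beta$, and in \eqref{wc} it can affect only
\[
\eta_{k-1}\wedge\eta_k+\eta_k\wedge\eta_{k+1}=\eta_{k-1}\wedge\eta_{k+1}+\xi_k\wedge\xi_{k+1}.
\]
Put $x=dp\,p^{-1}$ and $y=dq\,q^{-1}$. Since $\Ad_p$ is symmetric and $\Ad_px=-x$, we have $\xi_k\wedge\xi_{k+1}=x\wedge\Ad_py=-x\wedge y$. It remains to check that $x\wedge y$ is invariant. For a symmetric operator $R$ one has $Rx\wedge x=0$, so
\[
\sigma_k^*(x\wedge y)=(x+\Ad_py-\Ad_{pqp^{-1}}x)\wedge x=\Ad_py\wedge x=x\wedge y.\qedhere
\]
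\end{proof}

Next let $m=2n$ and $C_{m+1-j}=C_j^{-1}$. Let $\Lambda\subset K$ consist of the points of the form $(g_1,\dots,g_n,g_n^{-1},\dots,g_1^{-1})$.

\begin{prop}[{\cite[Proposition 5.1]{JR}}]
The submanifold $\Lambda\subset\MM$ is Lagrangian. If all the $C_j$ are equal, so is its image under any braid.
\end{prop}

\begin{proof}
On $\Lambda$ we have $h_{m-j}=h_j$, so the terms $\eta_{j-1}\wedge\eta_j$ and $\eta_{m-j}\wedge\eta_{m+1-j}$ of \eqref{wc} cancel. Also, $r$ is constant on $\Lambda$, and $\dim\Lambda=\frac12\dim P$. The last assertion follows from the preceding proposition.
\end{proof}

\section{The first Chern class on the overlap}\label{chern}

For the rest of the paper we are in the setting of Subsection \ref{su2}. Changing the signs of some coordinates multiplies each $h_j$ by $\pm1$. It therefore preserves every $\eta_j$, and so it preserves $\omega_c$.

Let $\nu:P\to P$ change the sign of the first coordinate only, and put
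\[
\HH_+=\HH,\qquad\omega_+=\omega,\qquad\HH_-=\nu(\HH)=P\setminus K,\qquad\omega_-=\nu^*\omega .
\]
By Lemma \ref{split}, $\omega_\pm$ is symplectic on $\HH_\pm$. These two open sets cover $P$, and their intersection is $\HH_0$. Let $c_1^\pm\in H^2(\HH_\pm;\R)$ be the first Chern classes of $(T\HH_\pm,\omega_\pm)$.

\begin{prop}\label{jump}
In $H^2(\HH_0;\R)$ one has
\[
[\omega_-]-[\omega_+]=\frac\pi2\,[u^*\mu],\qquad c_1^--c_1^+=\frac1\pi\,[u^*\mu].
\]
\end{prop}

\begin{proof}
Since $r\circ\nu=-r$, the map $\nu$ replaces $(t,u)$ by $(\pi-t,-u)$, and $u^*\mu$ by $-u^*\mu$. As $\varphi(t)+\varphi(\pi-t)=\frac\pi2$, formula \eqref{polar} gives
\[
\omega_-=\omega_c+\varphi(\pi-t)\,u^*\mu=\omega_++\frac\pi2\,u^*\mu .
\]
This proves the first identity.

Together with Lemma \ref{split}, it also shows that $V\oplus N$ is an orthogonal splitting for both forms, that the two forms coincide on $V$, and that
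\[
\omega_+|_N=-\frac t2\,u^*\mu,\qquad\omega_-|_N=\frac{\pi-t}2\,u^*\mu .
\]
Since $0<t<\pi$, rescaling $du$ by positive functions gives isomorphisms of symplectic bundles $(N,\omega_\pm)\cong u^*(TS,\mp\mu)$. The sphere has Euler characteristic $2$ and area $4\pi$, so $c_1(TS,\mp\mu)=\mp\frac1{2\pi}[\mu]$. By the Whitney formula,
\[
c_1^\pm=c_1(V,\omega_+)\mp\frac1{2\pi}[u^*\mu]\qquad\text{on }\HH_0 .
\]
Subtracting gives the second identity.
\end{proof}

\section{The manifold $\HH$ is monotone}\label{mono}

\begin{thm}\label{T}
For every $n\ge1$ the symplectic manifold $(\HH,\omega)$ satisfies
\[
[\omega]=\frac{\pi^2}2\,c_1(\HH)\qquad\text{in }H^2(\HH;\R).
\]
By restriction, \eqref{main} holds for every open subset $\MM\subset\HH$.
\end{thm}

\begin{proof}
Put $\alpha_\pm=[\omega_\pm]-\frac{\pi^2}2c_1^\pm\in H^2(\HH_\pm;\R)$. By Proposition \ref{jump}, these two classes have the same restriction to $\HH_0$. The Mayer--Vietoris sequence
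\[
H^2(P;\R)\longrightarrow H^2(\HH_+;\R)\oplus H^2(\HH_-;\R)\longrightarrow H^2(\HH_0;\R)
\]
is exact, so $\alpha_+$ extends to $P$.

The antipodal map $\iota$ preserves $\omega_c$ and $r$. It is therefore a symplectomorphism of $(\HH,\omega)$, and it fixes $\alpha_+$. By Observation \ref{obs}, $\alpha_+=0$.
\end{proof}

\section{Examples}\label{ex}

Theorem \ref{T} reduces Chern numbers to areas, and for cycles in $K$ these can be read off from \eqref{wc}. Let $n\ge2$. We consider the spheres in $K$ studied in \cite{JR}.

For $1\le k<2n$ and $\epsilon=\pm1$, the map $\gamma_{k,\epsilon}:S\to K$ sends $A$ to the point with $(g_k,g_{k+1})=(A,\epsilon A)$. All other coordinates are $\qi$, except that one of them is $(-1)^n\epsilon\,\qi$.

To define $f_n$, put $A_\theta=e^{\theta\qk}\qi$. The great circle $\{A_\theta\}$ divides $S$ into two hemispheres $U_1$ and $U_2$. Form a sphere by attaching them to the ends $\theta_1=0$ and $\theta_1=\pi$ of the cylinder $U_3=[0,\pi]\times\R/2\pi\Z$, with $A_{\theta_2}$ glued to $(0,\theta_2)$ and $(\pi,\theta_2)$ respectively. Orient it by $d\theta_1\wedge d\theta_2$. The first four coordinates of $f_n$ on $U_1$, $U_2$ and $U_3$ are, in this order,
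\[
(\qi,\qi,A,A),\qquad(-\qi,\qi,A,-A),\qquad(A_{\theta_1},\qi,A_{\theta_2},A_{\theta_1+\theta_2}).
\]
The remaining coordinates are $-\qi,\qi,\dots,-\qi,\qi$.

\begin{cor}[{\cite[Theorems 6.1 and 6.2]{JR}}]
One has $\langle c_1,[\gamma_{k,\epsilon}]\rangle=0$ and $\langle c_1,[f_n]\rangle=-2$.
\end{cor}

\begin{proof}
Along $K$ we have $\omega=\omega_c$. On $\gamma_{k,\epsilon}$ only $h_k$ varies, and on $U_1$ and $U_2$ only $h_3$ varies. In each case the pull-back of \eqref{wc} is zero. On $U_3$,
\[
h_1=e^{\theta_1\qk}\qi,\qquad h_2=-e^{\theta_1\qk},\qquad h_3=-e^{(\theta_1+\theta_2)\qk}\qi,\qquad h_4=1,
\]
and the later $h_j$ are constant. Thus $\eta_1=\eta_2=\qk\,d\theta_1$ and $\eta_3=\qk\,(d\theta_1+d\theta_2)$, so \eqref{wc} pulls back to $-\frac12\,d\theta_1\wedge d\theta_2$. The areas of $\gamma_{k,\epsilon}$ and $f_n$ are therefore $0$ and $-\pi^2$. Now apply Theorem \ref{T}.
\end{proof}

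\end{document}
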